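\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\lin}{{\rm line}}
\newcommand{\mix}{{\rm mix}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{Almost Koenigs nets and approximation of isothermic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} By a theorem of Bobenko and Suris, a net with
planar quadrilaterals and non-planar vertices has a dual net exactly when
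the intersection points of diagonals around each vertex are coplanar. We
prove a quantitative form of this theorem. For nets of bounded geometry,
the distance to the set of Koenigs nets is bounded above and below by the
defect of coplanarity, with constants independent of the mesh size. For
circular nets the same is true of the distance to the set of discrete
isothermic nets. The method also settles the approximation problem for
isothermic surfaces on simply connected domains. Every smooth isothermic
surface in $\bbR^N$, analytic or not, is on each compact set a
$C^\infty$-limit of discrete isothermic nets, with an error of the optimal
order $\eps^2$.}

\section{Introduction}

The subject of this paper is the stability of the characterization of
discrete Koenigs nets due to Bobenko and Suris \cite{BS1}. A net with planar
quadrilaterals (a Q-net) is a {\em Koenigs net} if it has a dual net, with
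parallel corresponding sides and parallel non-corresponding diagonals. Such
nets go back to Sauer \cite{S}, see also \cite{D}. It is shown in \cite{BS1}
that a dual exists precisely when the ratios of diagonal segments form a
closed multiplicative one-form, and that in dimension two this means
coplanarity of the intersection points of diagonals around each non-planar
vertex. It is also shown there that circular Koenigs nets are the
{\em discrete isothermic nets} of \cite{BP}.

Further characterizations have been found since, through mixed areas
\cite{BPW}, closed bivector-valued forms \cite{BCHPR}, and inscribed conics
and quadrics \cite{BF, AF}. All of them are exact statements. They do not say
whether a net which nearly satisfies the criterion is near a Koenigs net. For
circular nets this question is delicate. One can correct the cross-ratios and
rebuild the net from two boundary curves, but this amounts to solving an
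initial value problem for a discrete Cauchy--Riemann equation, where errors
can grow exponentially with the number of steps.

The same instability stands in the way of the continuous limit. Convergence
is known for geometries governed by hyperbolic systems, such as conjugate and
orthogonal nets \cite{BMS}, and isothermic surfaces are named as an open case
in the introduction of \cite{BS2}. The best general result we know of is due
to B\"ucking and Matthes \cite{BM1}. It applies to real analytic isothermic
surfaces in $\bbR^3$, in a small neighborhood of an initial curve, and gives
$C^1$-convergence with an error $O(\eps)$. These authors conjectured that the
second order can be reached, and later obtained it, locally, for minimal
surfaces \cite{BM2}. For the approximation of minimal surfaces by
S-isothermic nets, see \cite{BHS}. Note that isothermic surfaces need not be
analytic, as cylinders and surfaces of revolution show.

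Our results are the following.
\begin{itemize}
\item The distance from a regular Q-net to the Koenigs nets is comparable to
the $L^2$-norm of its coplanarity defect, uniformly in the mesh size
(Theorem \ref{th: Koenigs}). For zero defect this is the criterion of
\cite{BS1}.
\item If the net is circular, the nearby Koenigs net can be chosen circular,
that is, isothermic (Theorem \ref{th: main}). This is the main theorem.
\item Every smooth isothermic surface on a simply connected domain is
approximated on every compact subset by discrete isothermic nets, in
$C^\infty$ and with an error $O(\eps^2)$, together with its metric and its
dual (Theorem \ref{th: approx}). This order is optimal
(Theorem \ref{th: opt}).
\item A $C^2$-immersion of a rectangle is isothermic if and only if it is a
$C^1$-limit of discrete isothermic nets (Theorem \ref{th: iff}).
\end{itemize}
We deal with two-dimensional nets with convex quadrilaterals. Closed surfaces
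and singular points of the curvature line net are not treated.

As in \cite{BM1}, we work with a discrete Gauss--Codazzi system. It couples
an elliptic equation to two transport equations. We pose no initial or
boundary value problem for it, but construct a right inverse of its
linearization, bounded uniformly in $\eps$. The use of convex exponential
weights for such a purpose is due to Carleman and H\"ormander \cite{H}; for
lattice versions in other problems, see \cite{EG}. The passage from stability
to convergence through a formal expansion in $\eps$ follows Strang \cite{St}.

\section{Koenigs nets and isothermic surfaces}

\subsection{Definitions and known characterizations}

Throughout, $N\ge2$, and $e_1,e_2$ is the standard basis of
$\bbR^2\subset\bbR^N$.

\begin{dfn}[Isothermic surface]
A $C^2$-immersion $f:\Omega\to\bbR^N$ of a domain $\Omega\subset\bbR^2$ is
{\em isothermic} if
\[
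\partial_1\partial_2f\in{\rm span}(\partial_1f,\partial_2f),\qquad
\langle\partial_1f,\partial_2f\rangle=0,\qquad |\partial_if|=a_i(u_i)\,s
\]
with positive functions $a_1,a_2,s$.
\end{dfn}
In this case $\partial_1\partial_2f=(\partial_2\log s)\partial_1f+
(\partial_1\log s)\partial_2f$, and the closed form
$df^*=s^{-2}(\partial_1f\,du_1-\partial_2f\,du_2)$ defines the {\em dual}
surface.

Discrete nets live on the lattice $\eps\bbZ^2$. We put $h=\eps/2$, identify
edges and faces with their centers, and write
\[
\delta_iv(u)=\frac{v(u+he_i)-v(u-he_i)}{\eps},\qquad
\mu_iv(u)=\frac{v(u+he_i)+v(u-he_i)}{2},
\]
\[
D_1=\delta_1\mu_2,\qquad D_2=\mu_1\delta_2 .
\]
The operators $D_i$ take functions on vertices to functions on faces and vice
versa, and $\eps(D_2\pm D_1)$ are the differences along diagonals. A
{\em lattice polygon} is a union of faces homeomorphic to a closed disc. By a
{\em Q-net} we mean a map $f$ from its vertices to $\bbR^N$ whose elementary
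quadrilaterals $(f,f_1,f_{12},f_2)$ are planar and strictly convex.
Subscripts of $f$, $\nu$, $s$ denote shifts, and $M$ is the intersection
point of the diagonals. We use the following results.

\begin{thm}[Bobenko--Suris \cite{BS1}]\label{th: BS}
A Q-net $f$ is a Koenigs net if and only if there is a positive function
$\nu$ on the vertices such that $|Mf_{12}|/|Mf|=\nu_{12}/\nu$ and
$|Mf_2|/|Mf_1|=\nu_2/\nu_1$ on every face. A dual net is then given by
\begin{equation}\label{eq: dual}
\delta_1f^*=\frac{\delta_1f}{\nu\nu_1},\qquad
\delta_2f^*=-\frac{\delta_2f}{\nu\nu_2}.
\end{equation}
If no inner vertex is coplanar with its four neighbors, then $f$ is a Koenigs
net if and only if the four points $M$ around each inner vertex are coplanar.
For a circular Koenigs net, called discrete isothermic, the metric $s=\nu$
satisfies $|\delta_if|^2=a_i(u_i)^2ss_i$ with some positive $a_i$, and the
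cross-ratios are $-a_1^2/a_2^2$.
\end{thm}

\subsection{Norms}

Fix $\Lambda\ge1$. Until Sect. \ref{sect: limit}, $R$ is a lattice rectangle
in $[-\Lambda,\Lambda]^2$. Positive constants $c,C$, and the meaning of
``small'', depend only on $\Lambda$ and $N$ unless stated otherwise. For a
function $v$ on cells of one type, let $\|v\|_{C^k}$ be the maximum of its
difference quotients of orders $0,\ldots,k$, and set
\[
\|v\|^2=\eps^2\sum|v|^2,\qquad \|Dv\|=\|D_1v\|+\|D_2v\|,
\]
\[
\|v\|_\lin=\max_{\text{rows, columns}}\ \eps\sum|v|,\qquad
\|v\|_\mix^2=\eps\sum_{u_2}\max_{u_1}|v|^2+\eps\sum_{u_1}\max_{u_2}|v|^2 .
\]
On $R$, the definitions and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq: norms}
\begin{gathered}
\|v\|+\|v\|_\lin+\sqrt\eps\,\|v\|_\infty\le C\|v\|_\mix,\qquad
\|v\|_\mix\le C\|v\|_\infty,\\
\|vw\|+\|vw\|_\lin\le2\|v\|_\mix\|w\|_\mix .
\end{gathered}
\end{equation}
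For a finitely supported function on the faces of the whole lattice,
\begin{equation}\label{eq: emb}
\|v\|_\mix\le C(\|v\|+\|Dv\|).
\end{equation}
To see this, telescope $|v|^2$ along a row or a column in steps of length
$2\eps$, and write each step as two diagonal steps. Finally, $|v|^\#$ denotes
the maximum of $|v|$ over the cells adjacent to a given one.

\section{Almost Koenigs nets}

\subsection{Notion of the Koenigs defect}

\begin{dfn}[Koenigs defect]
For a Q-net $f$, define $\omega=\omega^f=(\omega_1,\omega_2)$ on the faces by
\[
\frac{|Mf_{12}|}{|Mf|}=e^{\eps(\omega_2+\omega_1)},\qquad
\frac{|Mf_2|}{|Mf_1|}=e^{\eps(\omega_2-\omega_1)} .
\]
The {\em Koenigs defect} of $f$ is the function
$\kappa=D_1\omega_2-D_2\omega_1$ on the inner vertices.
\end{dfn}

Assign the numbers $\eps(\omega_2\pm\omega_1)$ to the two upward directed
diagonals of each face. The sum of this one-form along the cycle through the
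four neighbors of an inner vertex is $2\eps^2\kappa$. On a lattice polygon
these cycles generate all cycles of diagonals. Hence, for any pair $\omega$
of functions on faces,
\begin{equation}\label{eq: pot}
\kappa=0\quad\Longleftrightarrow\quad \omega_i=D_i\sigma
\ \text{ for some function $\sigma$ on the vertices.}
\end{equation}
Here $\sigma$ is unique up to one constant on the black and one on the white
vertices. Taking $\nu=e^\sigma$, we see that Koenigs nets are the Q-nets with
$\kappa=0$. In general, $\kappa$ measures the failure of coplanarity.

\begin{lem}[Geometric meaning of the defect]
Let $P_1,\ldots,P_4$ be the neighbors of an inner vertex in counterclockwise
order, and let $M_j=(1-t_j)P_j+t_jP_{j+1}$ be the intersection points of
diagonals of the adjacent quadrilaterals. Then
\[
{\rm vol}(M_1M_2M_3M_4)=t_1t_2t_3t_4\,\big|e^{2\eps^2\kappa}-1\big|\;
{\rm vol}(P_1P_2P_3P_4).
\]
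\end{lem}
{\bf Proof.} The matrix expressing the $M_j$ through the $P_j$ has
determinant $\prod(1-t_j)-\prod t_j$, and
$\prod(1-t_j)/t_j=e^{2\eps^2\kappa}$. $\Box$

\begin{dfn}[Regular nets, distance]
A Q-net $f$ on $R$ is {\em $\Lambda$-regular} if its difference quotients of
orders $1,2,3$ are bounded by $\Lambda$, and any two adjacent sides of a
quadrilateral span a parallelogram of area at least $\eps^2/\Lambda$. The
{\em distance} between two Q-nets on $R$ is
\[
d(f,g)=\|f-g\|_{C^1}+\|D(\omega^f-\omega^g)\| .
\]
\end{dfn}
Every Q-net on a rectangle is $\Lambda$-regular for some $\Lambda$. Equating
the expressions for $M$ as a point of the two diagonals, we find
\begin{equation}\label{eq: Q}
\delta_1\delta_2f=\beta_+(D_1+D_2)f+\beta_-(D_1-D_2)f,\qquad
\beta_\pm=\eps^{-1}\tanh h(\omega_2\pm\omega_1).
\end{equation}
For a $\Lambda$-regular net this gives $\|\beta_\pm\|_{C^1}\le C$. Moreover,
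$e^{\eps(\omega_2\pm\omega_1)}$ are ratios of areas of the triangles cut off
by a diagonal, so they lie between $c$ and $C$. Therefore
\begin{equation}\label{eq: om bound}
\|\omega\|_{C^1}\le C .
\end{equation}

\subsection{Two linear problems}

\begin{lem}[Transport equations]\label{lem: Gr}
Let $K,L$ be vector-valued functions on edges, with $K=0$ in its lowest row
and $L=0$ in its leftmost column. Suppose that
\[
|\delta_2K|+|\delta_1L|\le C_0(|K|^\#+|L|^\#)+G
\]
on all faces, or on all inner vertices, of $R$. Then, on the edges involved,
$\|K\|_\infty+\|L\|_\infty\le C\|G\|_\lin$ for small $\eps$. The constants
depend also on $C_0$.
\end{lem}
{\bf Proof.} Let $m$ be the larger of the maxima of $e^{-\tau(u_1+u_2)}|K|$
and $e^{-\tau(u_1+u_2)}|L|$. Summation along columns and rows gives
$m\le2C_0e^{\tau h}\tau^{-1}m+C(\tau)\|G\|_\lin$. Take $\tau=8C_0$ and
$e^{\tau h}\le2$. $\Box$
\smallskip

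Call $a_1,a_2:\bbR\to[\Lambda^{-1},\Lambda]$ {\em admissible} if the
functions $\log a_i$ are $\Lambda$-Lipschitz. Put
\[
\bar D=a_1(u_1)^{-1}D_1+\ii\,a_2(u_2)^{-1}D_2,\qquad
\phi(u_1)=e^{(2\Lambda+1)(u_1+\Lambda+2)} .
\]
The kernel of $\bar D$ contains checkerboard oscillations as well as slowly
varying functions, so the next lemma has to control all frequencies.

\begin{lem}[Weighted right inverse of $\bar D$]\label{lem: dbar}
Let $a_1,a_2$ be admissible, $\tau\ge1$ and $\eps\le\eps(\tau,\Lambda)$. There
is a linear map $S$, from complex functions on the inner vertices of $R$ to
complex functions on its faces, such that $\bar DS\psi=\psi$ and
\[
\|e^{-\tau\phi}S\psi\|\le C\tau^{-1/2}\|e^{-\tau\phi}\psi\|,\qquad
\|S\psi\|_\mix+\|DS\psi\|\le C(\tau)\|\psi\| .
\]
The first constant does not depend on $\tau$.
\end{lem}
{\bf Proof.} {\em Separation of variables.} Surround $R$ by a margin of width
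between $1$ and $2$, so that the number of rows of faces becomes odd. Glue the
top to the bottom, and extend $\psi$ by zero. On a cycle of odd length $\mu_2$
is invertible. The operator $A=-\ii a_2^{-1}\delta_2\mu_2^{-1}$ is
self-adjoint for the scalar product with the weight $a_2$, because
${\rm Re}\sum\delta_2w\,\overline{\mu_2w}=0$. For $W=\mu_2w$, the equation
$\bar Dw=\psi$ reads
\[
a_1^{-1}\delta_1W-A\mu_1W=\psi,
\]
and $\sum|w|^2=\sum|W|^2+h^2\sum|a_2AW|^2$ in each column.

Expand in an orthonormal eigenbasis of $A$. For the component with the
eigenvalue $\lambda\in\bbR$ it is enough to prove the weighted estimate for
$Z=(1+h|\lambda|)W$. Numbering the columns of faces by $k$, we have to solve
\begin{equation}\label{eq: ode}
(1-t_k)Z_{k+1}-(1+t_k)Z_k=\eps\,(a_1+|t_k|)\,\psi_k,\qquad t_k=h\lambda a_1,
\end{equation}
where $a_1$ and $\psi_k$ are taken between the columns $k$ and $k+1$.

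{\em Choice of a starting column.} Define $\gamma_k\in[-\infty,\infty]$ and
$p_k$ by
\[
e^{\eps\gamma_k}=\Big|\frac{1+t_k}{1-t_k}\Big|,\qquad
p_k=\tau\,\frac{\phi_{k+1}-\phi_k}{\eps}.
\]
Then $p_k\ge\tau$ and $p_{k+1}=e^{(2\Lambda+1)\eps}p_k$. We claim that there
is a column $k_0$ such that
\begin{equation}\label{eq: turn}
\begin{array}{lll}
p_k-\gamma_k\ge c\tau\eps(k-k_0), & t_k\notin[\frac12,2] &
\quad\text{for }k\ge k_0,\\[1mm]
\gamma_k-p_k\ge c\tau\eps(k_0-1-k), & t_k>0 & \quad\text{for }k<k_0 .
\end{array}
\end{equation}
Note that $\eps|k-k_0|\le C$. If $\lambda\le0$, then $\gamma_k\le0$, and the
first column will do. Let $\lambda>0$, so that
$\eps\gamma_k=2\,{\rm artanh}\min(t_k,1/t_k)$. If some $t_k$ lies in
$[\frac12,2]$, then $\gamma_k\ge\Lambda^{-2}\eps^{-1}\ge2p_k$ for all $k$,
provided $\eps\le\eps(\tau,\Lambda)$, and the last column will do.

In the remaining case, either all $t_k<\frac12$ or all $t_k>2$, since
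$|\log(t_{k+1}/t_k)|\le\Lambda\eps$. For $0<t\le\frac12$, the derivative of
$\log{\rm artanh}\,t$ with respect to $\log t$ lies between $0$ and $2$. Hence
$\theta_k=\gamma_k/p_k$ satisfies $\theta_{k+1}\le e^{-\eps}\theta_k$. Let
$k_0$ be the first index with $\theta_k\le1$, or the last column if there is
none. Then (\ref{eq: turn}) follows from $p_k-\gamma_k=p_k(1-\theta_k)$.

{\em The weighted estimate.} Put $Z_{k_0}=0$ and solve (\ref{eq: ode}) away
from $k_0$ in both directions. For $Y_k=e^{-\tau\phi_k}|Z_k|$ and
$y_k=e^{-\tau\phi_k}|\psi_k|$ we get
\[
\begin{array}{rcll}
Y_{k+1}&\le& e^{-\eps(p_k-\gamma_k)}Y_k+3\Lambda\eps y_k&\quad(k\ge k_0),\\[1mm]
Y_k&\le& e^{-\eps(\gamma_k-p_k)}Y_{k+1}+\Lambda\eps y_k&\quad(k<k_0).
\end{array}
\]
By (\ref{eq: turn}), the left-hand sides are at most
$3\Lambda\eps\sum_m e^{-c\tau\eps^2(k-m)^2/2}y_m$. This kernel has sum at most
$C(\tau^{-1/2}+\eps)$, and Young's inequality gives the first estimate, on the
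whole cylinder. Let $S\psi$ be the restriction of $w$ to $R$.

{\em The gradient estimate.} Multiply $w$ by a cutoff function which has
bounded gradient, equals $1$ on $R$, and vanishes at distances $\ge\frac12$
from $R$. The product $v$ satisfies
$\|v\|+\|\bar Dv\|\le C(\tau)\|\psi\|$. Summation by parts shows that
$\sum\overline{D_1v}\,D_2v$ is real. Therefore
\[
\sum a_1a_2|\bar Dv|^2=
\sum\Big(\frac{a_2}{a_1}|D_1v|^2+\frac{a_1}{a_2}|D_2v|^2\Big),
\]
and (\ref{eq: emb}) finishes the proof. $\Box$

\subsection{Distance to Koenigs nets}

\begin{thm}[Stability of the coplanarity criterion]\label{th: Koenigs}
For every $\eps>0$ and every $\Lambda$-regular Q-net $f$ on $R$,
\[
\|\kappa\|\le\inf\{d(f,g):\ g\text{ a Koenigs net}\}\le
C(\Lambda,N)\,\|\kappa\| .
\]
\end{thm}
{\bf Proof.} The lower bound holds because $g$ has zero defect. For the upper
bound we may assume that $\|\kappa\|$ is small, since by (\ref{eq: om bound})
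the square grid $g(u)=u+{\rm const}$ is at a distance at most $C$ from $f$.

Let $\eps$ be small. Apply Lemma \ref{lem: dbar} with $a_1=a_2=\tau=1$, and
put $\dot\omega_1-\ii\dot\omega_2=S(\ii\kappa)$. Then $\omega+\dot\omega$ has
zero defect, and $\|\dot\omega\|_\lin+\|D\dot\omega\|\le C\|\kappa\|$. Let $g$
agree with $f$ on the lower and left sides of $R$, and solve (\ref{eq: Q})
with $\omega+\dot\omega$ in place of $\omega$. This determines $g$, because
$|\eps\beta_+|<1$. Lemma \ref{lem: Gr} applies to $K=\delta_1(g-f)$ and
$L=\delta_2(g-f)$ with $G=C|\dot\omega|(1+\|g-f\|_{C^1})$. As $\|\kappa\|$ is
small, it gives $\|g-f\|_{C^1}\le C\|\kappa\|$. In particular, the diagonals
of each quadrilateral of $g$ are not parallel. By (\ref{eq: Q}) they meet at
an interior point, in the prescribed ratios. So $g$ is a Q-net with
$\omega^g=\omega+\dot\omega$, and hence a Koenigs net.

If $\eps\ge c$, the number of faces is bounded. Take $\dot\omega_1=0$ and
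solve $D_1\dot\omega_2=-\kappa$ face by face, starting with zeros in the first
row and column. The same construction of $g$ now takes a bounded number of
Lipschitz steps. $\Box$

\section{Almost isothermic nets}

The net $g$ just constructed is in general not circular, even if $f$ is. To
keep circularity, we perturb the Gauss--Codazzi data of $f$.

\subsection{Circular quadrilaterals}

For a circular net put $\ell_i=\log|\delta_if|$, and denote the cross-ratio
of a face by $-r^2$, $r>0$. Then
\begin{equation}\label{eq: ell}
\omega_1=\delta_1\ell_2,\qquad\omega_2=\delta_2\ell_1,\qquad
\log r=\mu_2\ell_1-\mu_1\ell_2 .
\end{equation}
The first two relations express the similarity of the opposite triangles with
apex $M$, see \cite[Sect.~4.3]{BS1}. It follows that
\begin{equation}\label{eq: kappa r}
\kappa=\delta_1\delta_2\log r .
\end{equation}

Opposite angles of a convex circular quadrilateral add up to $\pi$. Hence its
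plane can be identified with $\bbC$ so that its sides are, up to a common
positive factor,
\begin{equation}\label{eq: sides}
\begin{array}{ll}
f_1-f=re^{-h\omega_2-\ii\eta},\quad & f_{12}-f_2=re^{h\omega_2+\ii\eta},\\[1mm]
f_2-f=\ii e^{-h\omega_1+\ii\xi}, & f_{12}-f_1=\ii e^{h\omega_1-\ii\xi},
\end{array}
\end{equation}
with real $\xi,\eta$. These four vectors close up if and only if
\[
r\sinh(h\omega_2+\ii\eta)=\ii\sinh(h\omega_1-\ii\xi).
\]
Let $r$ vary in a compact subset of $(0,\infty)$, and let $\eps\omega$ be
small. By the implicit function theorem, this equation has a unique small
solution $(\xi,\eta)$. It is analytic in $(\eps\omega,r)$ and odd in
$\eps\omega$, and
\begin{equation}\label{eq: xi}
\xi=hr\omega_2+O(|\eps\omega|^3),\qquad
\eta=hr^{-1}\omega_1+O(|\eps\omega|^3).
\end{equation}
Conversely, with these $\xi,\eta$, formulas (\ref{eq: sides}) define a convex
circular quadrilateral with the given $\omega$ and $r$.

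\subsection{Discrete Gauss--Codazzi equations}

Let $J\in\mathfrak{so}(N)$ be given by $Je_1=e_2$, $Je_2=-e_1$, and $J=0$ on
the orthogonal complement of $\bbR^2$. A {\em frame} of a face is a matrix
$\Psi\in O(N)$ taking $e_1,e_2$ to the vectors $1,\ii$ of (\ref{eq: sides}).
The directions of the sides are then
\begin{equation}\label{eq: dir}
\Psi e^{\mp\eta J}e_1\quad\text{(lower, upper)},\qquad
\Psi e^{\pm\xi J}e_2\quad\text{(left, right)}.
\end{equation}
On inner edges write $\Psi(u+he_i)=\Psi(u-he_i)U_i(u)$. For $U_i$ near the
identity, two adjacent faces give their common side the same direction if and
only if
\begin{equation}\label{eq: U}
\begin{array}{ll}
U_1(u)=e^{-\xi(u-he_1)J}\,e^{\eps K(u)}\,e^{-\xi(u+he_1)J},\quad &
K\in\mathfrak k=\{K\in\mathfrak{so}(N):Ke_2=0\},\\[1mm]
U_2(u)=e^{\eta(u-he_2)J}\,e^{\eps L(u)}\,e^{\eta(u+he_2)J}, &
L\in\mathfrak l=\{L\in\mathfrak{so}(N):Le_1=0\}.
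\end{array}
\end{equation}

Now regard $X=(\omega,K,L)$ as free data, given on the faces, the inner
vertical edges and the inner horizontal edges, respectively, with $\eps X$
small. For a given function $r$ on the faces, define $U_i$ by (\ref{eq: U}).
At inner vertices put $\cE_r(X)=(D_1\omega_2-D_2\omega_1,\,F)$, where
\[
F=\eps^{-2}\Big(\log\big(U_1(u-he_2)U_2(u+he_1)\big)
-\log\big(U_2(u-he_1)U_1(u+he_2)\big)\Big).
\]
Separating the linear terms with the help of (\ref{eq: xi}), we get
\begin{equation}\label{eq: F}
F=\big(D_1(r^{-1}\omega_1)+D_2(r\omega_2)\big)J+\delta_1L-\delta_2K
+\eps^{-2}\Phi(\eps X,r).
\end{equation}
Here $\Phi$ is a fixed analytic function of the values of $\eps X$ and $r$ on
the cells adjacent to the vertex. It vanishes at $\eps X=0$ together with its
first derivatives.

\begin{lem}[Reconstruction]\label{lem: rec}
Let $r=a_1(u_1)/a_2(u_2)$ and $\cE_r(X)=0$ on a lattice polygon. Then there is
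a discrete isothermic net $g$ with the data $X$ and the cross-ratios $-r^2$.
For any chosen $\sigma$ with $\omega_i=D_i\sigma$, it can be taken to satisfy
$|\delta_ig|=a_ie^{\mu_i\sigma}$, and $e^\sigma$ is its metric. The frame of
one face can be prescribed.
\end{lem}
{\bf Proof.} The function $\sigma$ exists by (\ref{eq: pot}), and $\Psi$
exists because $F=0$. Give each edge the length $\eps a_ie^{\mu_i\sigma}$ and
the direction (\ref{eq: dir}), which is well defined by (\ref{eq: U}). On each
face these vectors are proportional to (\ref{eq: sides}), so they close up.
They integrate to a circular net with $\omega^g=\omega$, whose defect is zero.
$\Box$

\subsection{Solvability of the Gauss--Codazzi equations}

We have $\mathfrak{so}(N)=\bbR J\oplus(\mathfrak k+\mathfrak l)$. Fix a linear
splitting $F=F_0J+F_L-F_K$ with $F_K\in\mathfrak k$ and $F_L\in\mathfrak l$,
such that $F_K=F_L=0$ for $F=J$. For $V=(\dot\omega,\dot K,\dot L)$ and
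$G=(\kappa,F)$ put
\[
\|V\|_\cX=\|\dot\omega\|_\mix+\|D\dot\omega\|+\|\dot K\|_\infty+\|\dot L\|_\infty,
\qquad
\|G\|_\cY=\|G\|+\|F_K\|_\lin+\|F_L\|_\lin .
\]

\begin{thm}[Uniform solvability]\label{th: solv}
Let $r=a_1/a_2$ with admissible $a_i$, let $\|X\|_\infty\le\Lambda$ on $R$,
and let $\eps$ be small. For every $G$ with $\|G\|_\cY\le c$ there is a $V$
such that
\[
\cE_r(X+V)=\cE_r(X)+G,\qquad\|V\|_\cX\le C\|G\|_\cY .
\]
\end{thm}
{\bf Proof.} Put $w=\dot\omega_1/a_1-\ii\dot\omega_2/a_2$. Since the $a_i$ are
Lipschitz,
\[
a_1a_2\bar Dw=D_1(r^{-1}\dot\omega_1)+D_2(r\dot\omega_2)
-\ii(D_1\dot\omega_2-D_2\dot\omega_1)+O(|\dot\omega|^\#).
\]
By (\ref{eq: F}), the derivative of $\cE_r$ at $X$ is therefore $\cP+\cB$,
where
\begin{equation}\label{eq: PB}
\cP V=\Big(-a_1a_2\,{\rm Im}\,\bar Dw,\ \
a_1a_2({\rm Re}\,\bar Dw)J+\delta_1\dot L-\delta_2\dot K\Big),\qquad
|\cB V|\le C|V|^\# .
\end{equation}

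{\em Step 1: a right inverse in $L^2$.} Define a right inverse $\cR$ of $\cP$
by assigning to $(\kappa,F)$ the solution of
\[
w=S\Big(\frac{F_0-\ii\kappa}{a_1a_2}\Big),\qquad
\delta_2\dot K=F_K,\qquad\delta_1\dot L=F_L,
\]
with $\dot K=0$ in the lowest row and $\dot L=0$ in the leftmost column. Use
the norm $\|e^{-\tau\phi(u_1)-\tau'u_2}\,\cdot\,\|$. By Young's inequality, the
two summations have norms at most $1/\tau'$ and $1/\tau$. By Lemma
\ref{lem: dbar}, the norm of $S$ is at most $Ce^{2\Lambda\tau'}\tau^{-1/2}$.
The operator $\cB$ is local. Its norm is thus bounded independently of $\tau$
and $\tau'$, once $\eps$ is so small that the weights of adjacent cells differ
by a factor of at most $2$.

Choose first $\tau'$ and then $\tau$ so large that $\|\cB\cR\|\le\frac12$, and
keep them fixed. The weight is now bounded above and below. Thus
$T=\cR(1+\cB\cR)^{-1}$ is a right inverse of $\cP+\cB$, and $V=TG$ satisfies
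\[
\|V\|+\|\dot\omega\|_\mix+\|D\dot\omega\|\le C\|G\| .
\]

{\em Step 2: uniform bounds.} From $V=\cR(G-\cB V)$ we get
\[
|\delta_2\dot K|+|\delta_1\dot L|\le
C\big(|\dot K|^\#+|\dot L|^\#+|\dot\omega|^\#+|F_K|+|F_L|\big).
\]
Lemma \ref{lem: Gr} and (\ref{eq: norms}) now give
$\|TG\|_\cX\le C\|G\|_\cY$.

{\em Step 3: the nonlinear problem.} Let
$\cN(V)=\cE_r(X+V)-\cE_r(X)-(\cP+\cB)V$. If $\|V\|_\cX\le1$, then
$\eps\|V\|_\infty\le C\sqrt\eps$, so $\cN(V)$ is defined. For two such
arguments, (\ref{eq: F}) gives
\[
|\cN(V)-\cN(V')|\le C\big(|V|^\#+|V'|^\#\big)\,|V-V'|^\# .
\]
By the product inequality in (\ref{eq: norms}),
\[
\|\cN(V)-\cN(V')\|_\cY\le C\big(\|V\|_\cX+\|V'\|_\cX\big)\|V-V'\|_\cX .
\]
For small $\|G\|_\cY$, the map $G'\mapsto G-\cN(TG')$ is therefore a
contraction of the ball $\|G'\|_\cY\le2\|G\|_\cY$. Its fixed point gives the
solution $V=TG'$. $\Box$

\subsection{Distance to discrete isothermic nets}

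\begin{thm}[Almost Koenigs circular nets are almost isothermic]\label{th: main}
For every $\eps>0$ and every $\Lambda$-regular circular net $f$ on $R$,
\[
\|\kappa\|\le\inf\{d(f,g):\ g\text{ discrete isothermic}\}\le
C(\Lambda,N)\,\|\kappa\| .
\]
\end{thm}
{\bf Proof.} As in Theorem \ref{th: Koenigs}, only the upper bound for small
$\|\kappa\|$ needs a proof.

{\em Cross-ratios.} By (\ref{eq: ell}), $\|\log r\|_{C^1}\le C$. Let
$r_0=a_1(u_1)/a_2(u_2)$ agree with $r$ on the lowest row and the leftmost
column of faces, with $a_2=1$ on the lowest row. After interpolation the $a_i$
are admissible, with a constant $C$ in place of $\Lambda$. By
(\ref{eq: kappa r}), $\rho=\log(r/r_0)$ is the double sum of $\eps^2\kappa$, so
\begin{equation}\label{eq: rho}
\|\rho\|_\infty+\|\delta_1\rho\|+\|\delta_2\rho\|\le C\|\kappa\| .
\end{equation}
If $\eps\ge c$, rebuild the net from its lower and left boundary curves with
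the cross-ratios $-r_0^2$. The fourth vertex of a quadrilateral depends
smoothly on the other three and on $r$, and the number of steps is bounded,
so this proves the theorem. From now on $\eps$ is small.

{\em Frames.} By regularity, $\xi,\eta=O(\eps)$, and $\Psi e_1,\Psi e_2$
change by $O(\eps)$ from one face to the next. Transport normal vectors between
adjacent faces by the small rotation about the common side which matches
their planes. Such a step adds to a unit normal vector a tangent vector of size
$O(\eps)$ and an error $O(\eps^2)$. After a loop around a vertex the total
change is normal, and hence is $O(\eps^2)$. Define the remaining columns of
$\Psi$ by transport along the lowest row and then up each column. The mismatch
between adjacent columns comes from $O(1/\eps)$ loops, so all $U_i$ are
$1+O(\eps)$. Thus $f$ has data $X$ with $\|X\|_\infty\le C$ and
$\cE_r(X)=(\kappa,0)$.

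{\em Correction.} Replace $r$ by $r_0$ in (\ref{eq: F}). The first term is a
multiple of $J$, and by (\ref{eq: om bound}) and (\ref{eq: rho}) it changes by
at most $C\|\kappa\|$ in the norm $\|\cdot\|$. The last term changes by at most
$C\|\rho\|_\infty$ pointwise. Hence $\|\cE_{r_0}(X)\|_\cY\le C\|\kappa\|$.
Theorem \ref{th: solv} gives $V$ with $\cE_{r_0}(X+V)=0$ and
$\|V\|_\cX\le C\|\kappa\|$. Let $g$ be the isothermic net of Lemma
\ref{lem: rec}. Then $\|D(\omega^g-\omega^f)\|\le C\|\kappa\|$.

{\em Comparison.} Normalize $g$ so that on the lower left face its frame, one
vertex and the length of the left side agree with those of $f$. The matrices
$U_i$ of the two nets differ by at most $C\eps(|V|^\#+\|\rho\|_\infty)$. They
are orthogonal, so these errors simply add along a row and a column. Hence the
frames, and with them the directions of edges, differ by at most
$C(\|V\|_\lin+\|\rho\|_\infty)$. By (\ref{eq: ell}), the differences
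$\dot\ell_i=\ell_i^g-\ell_i^f$ satisfy
\[
\delta_1\dot\ell_2=\dot\omega_1,\qquad\delta_2\dot\ell_1=\dot\omega_2,\qquad
\mu_2\dot\ell_1-\mu_1\dot\ell_2=-\rho .
\]
These relations give the same bound first for $\dot\ell_2$ in the lowest row,
then for $\dot\ell_1$ in every column, and then for $\dot\ell_2$ everywhere.
Therefore $\|f-g\|_{C^1}\le C\|\kappa\|$. $\Box$
\smallskip

{\bf Remark.} In particular, a regular circular net which is at distance $d$
from some Koenigs net, circular or not, is at distance at most $Cd$ from a
circular Koenigs net.

\section{Continuous limit}\label{sect: limit}

In this section constants may depend on the surface, on the domain and on the
order of differentiation. A {\em polygon} $\Pi$ is a closed topological disc
bounded by finitely many axis-parallel segments. Every compact subset of a
simply connected domain $\Omega$ lies in a polygon $\Pi\subset\Omega$. For
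small $\eps$, the faces contained in $\Pi$ form a lattice polygon $\Pi_\eps$,
in which any two faces are joined by a chain of $O(1/\eps)$ adjacent ones.

For an isothermic surface $f$ on $\Omega$, put $r=a_1/a_2$ and
$\omega_i=\partial_i\log s$, and choose $\Psi:\Omega\to O(N)$ with
$\Psi e_i=\partial_if/|\partial_if|$. The equation for $\partial_1\partial_2f$
shows that
\[
\cU_1=\Psi^{-1}\partial_1\Psi=K-r\omega_2J,\qquad
\cU_2=\Psi^{-1}\partial_2\Psi=L+r^{-1}\omega_1J
\]
with $K\in\mathfrak k$, $L\in\mathfrak l$. So $X=(\omega,K,L)$ satisfies
\[
\cE^0(X):=\big(\partial_1\omega_2-\partial_2\omega_1,\ \
\partial_1\cU_2-\partial_2\cU_1+[\cU_1,\cU_2]\big)=0 .
\]
We write $\cE^\eps$ for the operator $\cE_r$ on the lattice of mesh size
$\eps$.

\subsection{Approximation of smooth isothermic surfaces}

\begin{thm}[Second order approximation]\label{th: approx}
Let $f:\Omega\to\bbR^N$ be an isothermic surface of class $C^\infty$ on a
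simply connected domain, and let $\Pi\subset\Omega$ be a polygon. For all
small $\eps$ there are discrete isothermic nets $f^\eps$ on $\Pi_\eps$, with
cross-ratios $-a_1^2/a_2^2$, metrics $s^\eps$ and duals $f^{\eps*}$, such that
for every $k$
\[
\|f^\eps-f\|_{C^k}+\|s^\eps-s\|_{C^k}+\|f^{\eps*}-f^*\|_{C^k}\le C_k\,\eps^2 .
\]
\end{thm}
{\bf Proof.} We work on a slightly larger polygon, so that all edges of
interest are upper or right sides of faces. Let $\Omega'\Subset\Omega$ be a
simply connected neighborhood of it. Extend $X$ from $\Omega'$ to a smooth
function supported inside a large rectangle $R$, and extend the $a_i$ to
smooth admissible functions.

{\em Step 1: symmetry.} For smooth data, the formulas for $U_i$ and
$\cE^\eps$ make sense at every point $u$ and for small $\eps$ of either sign.
By (\ref{eq: F}) they are smooth in $(u,\eps)$. Since $\xi$ and $\eta$ are odd,
the change $\eps\mapsto-\eps$ turns $U_i$ into $U_i^{-1}$. Hence
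\begin{equation}\label{eq: logU}
\log U_i=\eps\,\cU_i+O(\eps^3).
\end{equation}
The same change turns each of the two products in $F$ into the inverse of the
other. So $\cE^\eps$ is even in $\eps$. By (\ref{eq: logU}) and the
Campbell--Hausdorff formula, its value at $\eps=0$ is $\cE^0$.

{\em Step 2: the smooth linear problem.} The derivative of $\cE^0$ at $X$ is
$\cP^0+\cB^0$. Here $\cP^0$ is obtained from $\cP$ by writing $\partial_i$ for
$D_i$ and $\delta_i$, and $\cB^0$ is a smooth matrix function. We claim that
for every smooth $G$ there is a smooth $V$, supported inside $R$, with
$(\cP^0+\cB^0)V=G$ on $\Omega'$.

Cut off $G$ and $\cB^0$ outside $\Omega'$, so that they vanish near
$\partial R$. Discretize $\cB^0$ by applying it to the averages over the cells
adjacent to a vertex. Step 1 in the proof of Theorem \ref{th: solv} uses only
the bound on $\cB$ in (\ref{eq: PB}). It therefore gives lattice solutions,
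bounded in $L^2$ as $\eps\to0$. A weak limit $V\in L^2$ solves the continuous
problem. Its components $\dot K,\dot L$ vanish near the lower and left sides
of $R$, and
\begin{equation}\label{eq: Volt}
\partial_2\dot K=(G-\cB^0V)_K,\qquad\partial_1\dot L=(G-\cB^0V)_L .
\end{equation}
Suppose that $V\in H^k_{\rm loc}$. Ellipticity of
$a_1^{-1}\partial_1+\ii a_2^{-1}\partial_2$ gives
$\dot\omega\in H^{k+1}_{\rm loc}$. So (\ref{eq: Volt}) is a linear Volterra
system for $(\dot K,\dot L)$ with a compactly supported source in $H^{k+1}$.
On functions vanishing near the lower and left sides, the two integrations
commute with all derivatives. They have norms at most $1/\tau$ if each
derivative is measured in $L^2$ with the weight $e^{-\tau(u_1+u_2)}$. For large
$\tau$ the Neumann series of the system thus converges in $H^{k+1}$, and it
represents the unique $L^2$-solution. By induction $V$ is smooth inside $R$. A
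further cutoff proves the claim.

{\em Step 3: a formal solution.} By Step 1, the equation
$\cE^\eps(X+\eps^2X_1+\eps^4X_2+\ldots)=0$ amounts to a sequence of equations
$(\cP^0+\cB^0)X_j=G_j$, where $G_j$ is a smooth function determined by the
previous terms. Step 2 solves all of them on $\Omega'$.

As formal series, $D_i=\partial_iS_i$, where $S_i=1+O(\eps^2)$ is a series in
$\eps^2$ of differential operators with constant coefficients. The formal
solution satisfies $D_1\omega_2=D_2\omega_1$, so the form
$S_1^{-1}\omega_1\,du_1+S_2^{-1}\omega_2\,du_2$ is closed. Hence
$\omega_i=D_i\sigma$ with a formal series $\sigma=\log s+\eps^2\sigma_1+\ldots$
on $\Omega'$. By Borel's lemma there are $\hat X$ and $\hat\sigma$, smooth in
$(u,\eps)$, with these Taylor series. On the polygon, $\cE^\eps(\hat X)$ and
$D_i\hat\sigma-\hat\omega_i$ are $O(\eps^\infty)$, that is, $O(\eps^n)$ for
every $n$.

{\em Step 4: an exact solution.} Apply Theorem \ref{th: solv} to $\hat X$,
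with $G=-\cE^\eps(\hat X)$ at the vertices in the polygon and $G=0$ elsewhere.
We obtain data $X^\eps=\hat X+O(\eps^\infty)$ with $\cE^\eps(X^\eps)=0$ on the
polygon. A difference quotient costs only a factor $2/\eps$, so the remainder
is $O(\eps^\infty)$ in every $C^k$. Let $f^\eps$ be the net of Lemma
\ref{lem: rec}, with $\sigma^\eps=\hat\sigma$ at one black and one white
vertex, and with $\Psi^\eps=\Psi$ on one face. Then
$\sigma^\eps=\hat\sigma+O(\eps^\infty)$, which proves the claim for
$s^\eps=e^{\sigma^\eps}$.

All the following estimates hold in every $C^k$. The logarithm of
$\Psi(u-he_i)^{-1}\Psi(u+he_i)$ is odd in $\eps$, so it equals
$\eps\,\cU_i+O(\eps^3)$. By (\ref{eq: logU}) and $X^\eps=X+O(\eps^2)$, the same
holds for $\log U_i$. Hence $\Gamma=\Psi^\eps\Psi^{-1}$ satisfies
$\delta_i\Gamma(u)=\Gamma(u-he_i)\cdot O(\eps^2)$. Summation and the Leibniz
rule give $\Gamma=1+O(\eps^2)$. Since $\cU_2e_1=r^{-1}\omega_1Je_1$, the
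direction of the upper side of the face $u$ is
\[
\Psi^\eps(u)e^{\eta J}e_1=\Psi(u+he_2)e_1+O(\eps^2),
\]
and similarly for the right side. Also
$|\delta_if^\eps|=a_ie^{\mu_i\sigma^\eps}=|\partial_if|+O(\eps^2)$. Therefore
$\delta_if^\eps=\delta_if+O(\eps^2)$ and, by (\ref{eq: dual}),
$\delta_if^{\eps*}=\delta_if^*+O(\eps^2)$. It remains to fix the translations
at one vertex. $\Box$
\smallskip

{\bf Remark.} For a conformal parametrization all cross-ratios of $f^\eps$
equal $-1$, and such a net is generated by its values on a diagonal zig-zag.
So there are initial data for which the scheme of \cite{BM1} converges with the
second order, as conjectured there. We do not obtain an explicit sampling
formula for these data.

\begin{thm}[The order is optimal]\label{th: opt}
Let $f(u)=e^{\gamma(u_1+\ii u_2)}\in\bbC\subset\bbR^N$ with $\gamma^2=\ii$, and
let $\Pi$ be any polygon. The surface $f$ is isothermic, but no sequence of
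circular nets on $\Pi_\eps$, $\eps\to0$, satisfies
$\|f^\eps-f\|_\infty=o(\eps^2)$.
\end{thm}
{\bf Proof.} The map $f$ is planar and conformal, hence isothermic. For a net
with unit edge vectors $t_i$, let $\Theta$ be the cosine of the angle between
$\mu_2t_1$ and $\mu_1t_2$. By (\ref{eq: sides}), $\Theta=0$ on convex circular
quadrilaterals. For the restriction of $f$ to the lattice this angle is
$\frac\pi2+\arg(\sin\gamma h/\sinh\gamma h)$, so $\Theta=h^2/3+O(h^4)$.

If $v=f^\eps-f=o(\eps^2)$, then $\delta_iv=o(\eps)$. Taylor's formula gives
$0=h^2/3+B(\delta v)+o(\eps^2)$, where $B$ is linear in the values of
$\delta_iv$ on the four sides, with coefficients bounded in $C^1$. Multiply by
a nonnegative test function supported inside $\Pi$, and average over the
faces. After summation by parts, the term $B(\delta v)$ contributes
$O(\|v\|_\infty)=o(\eps^2)$. This is a contradiction. $\Box$

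\subsection{Characterization of isothermic surfaces as limits}

The radius $c$ in Theorem \ref{th: solv} does not depend on $\eps$. For this
reason, convergence needs no more smoothness than the definition of an
isothermic surface does.

\begin{thm}[Isothermic surfaces = limits of circular Koenigs nets]\label{th: iff}
Let $\Omega$ be a product of two open intervals. A $C^2$-immersion
$f:\Omega\to\bbR^N$ is isothermic if and only if, for every compact rectangle
$\Pi\subset\Omega$, there are discrete isothermic nets $f^\eps$ on $\Pi_\eps$
with $\|f^\eps-f\|_{C^1}\to0$.
\end{thm}
{\bf Proof.} Let $f$ be isothermic. Then $a_i$, $s$ and a suitable $\Psi$ are
of class $C^1$, the data $X$ are continuous, and $\cE^0(X)=0$ in the sense of
distributions. Let $X_t$ be mollifications of $X$. As $t\to0$, the
$J$-component of $\cE^0(X_t)$ tends to zero in $L^2(\Pi)$, by the commutator
lemma of Friedrichs. The other components tend to zero uniformly, since their
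differential parts have constant coefficients. For fixed $t$, (\ref{eq: F})
shows that $\cE^\eps(X_t)\to\cE^0(X_t)$ uniformly. So
$\|\cE^\eps(X_t)\|_\cY\to0$ if $t=t(\eps)$ tends to zero slowly enough.

Theorem \ref{th: solv} gives solutions of $\cE^\eps(X^\eps)=0$ with
$\|X^\eps-X\|_\lin\to0$, and Lemma \ref{lem: rec} turns them into nets
$f^\eps$. Their matrices $U_i$ differ from $\Psi(u-he_i)^{-1}\Psi(u+he_i)$ by
$o(\eps)+O(\eps|X^\eps-X|^\#)$. The functions $\log|\partial_if|$ satisfy
(\ref{eq: ell}) up to $o(1)$. The comparison at the end of the proof of Theorem
\ref{th: main} now gives $\|f^\eps-f\|_{C^1}\to0$.

Conversely, let such nets be given. Their rescaled quadrilaterals tend to the
parallelograms spanned by $\partial_1f$ and $\partial_2f$. Opposite angles of
these add up to $\pi$, so $\partial_1f\perp\partial_2f$. The functions
$r^\eps=a_1^\eps/a_2^\eps$ tend uniformly to $|\partial_1f|/|\partial_2f|$.
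After a normalization, the $a_i^\eps$ therefore converge to functions
$a_i(u_i)$, and $|\partial_if|=a_is$ with some $s\in C^1$. By Theorem
\ref{th: BS}, the discrete forms
$(-1)^{i-1}(a_i^\eps)^2\delta_if^\eps/|\delta_if^\eps|^2$ are closed. So is
their uniform limit $s^{-2}(\partial_1f\,du_1-\partial_2f\,du_2)$. The normal
component of this closedness condition says that $\partial_1\partial_2f$ is
tangent to the surface. $\Box$

\begin{thebibliography}{BCHPR}

\bibitem[AF]{AF} N.C.~Affolter, A.Y.~Fairley.
Discrete Koenigs nets, inscribed quadrics and autoconjugate curves.
{\tt arXiv:2510.26618}.

\bibitem[BF]{BF} A.I.~Bobenko, A.Y.~Fairley.
Nets of lines with the combinatorics of the square grid and with touching
inscribed conics. {\em Discrete Comput. Geom.} {\bf 66} (2021), 1382--1400.

\bibitem[BHS]{BHS} A.I.~Bobenko, T.~Hoffmann, B.A.~Springborn.
Minimal surfaces from circle patterns: geometry from combinatorics.
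{\em Ann. of Math.} {\bf 164} (2006), 231--264.

\bibitem[BMS]{BMS} A.I.~Bobenko, D.~Matthes, Yu.B.~Suris.
Discrete and smooth orthogonal systems: $C^\infty$-approximation.
{\em Int. Math. Res. Not.} (2003), 2415--2459.

\bibitem[BP]{BP} A.I.~Bobenko, U.~Pinkall.
Discrete isothermic surfaces.
{\em J. Reine Angew. Math.} {\bf 475} (1996), 187--208.

\bibitem[BPW]{BPW} A.I.~Bobenko, H.~Pottmann, J.~Wallner.
A curvature theory for discrete surfaces based on mesh parallelity.
{\em Math. Ann.} {\bf 348} (2010), 1--24.

\bibitem[BS1]{BS1} A.I.~Bobenko, Yu.B.~Suris.
Discrete Koenigs nets and discrete isothermic surfaces.
{\em Int. Math. Res. Not.} (2009), 1976--2012; {\tt arXiv:0709.3408}.

\bibitem[BS2]{BS2} A.I.~Bobenko, Yu.B.~Suris.
Discrete differential geometry. Consistency as integrability.
{\tt arXiv:math/0504358}.

\bibitem[BM1]{BM1} U.~B\"ucking, D.~Matthes.
Constructing solutions to the Bj\"orling problem for isothermic surfaces by
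structure preserving discretization. In: {\em Advances in discrete
differential geometry}, Springer, 2016; {\tt arXiv:1506.07337}.

\bibitem[BM2]{BM2} U.~B\"ucking, D.~Matthes.
Solution of the Bj\"orling problem by discrete approximation.
{\tt arXiv:2403.13540}.

\bibitem[BCHPR]{BCHPR} F.E.~Burstall, J.~Cho, U.~Hertrich-Jeromin, M.~Pember,
W.~Rossman. Discrete $\Omega$-nets and Guichard nets via discrete Koenigs
nets. {\tt arXiv:2008.01447}.

\bibitem[D]{D} A.~Doliwa.
The B-quadrilateral lattice, its transformations and the algebro-geometric
construction. {\em J. Geom. Phys.} {\bf 57} (2007), 1171--1192.

\bibitem[EG]{EG} S.~Ervedoza, F.~de Gournay.
Uniform stability estimates for the discrete Calder\'on problems.
{\tt arXiv:1104.4858}.

\bibitem[H]{H} L.~H\"ormander.
$L^2$ estimates and existence theorems for the $\bar\partial$ operator.
{\em Acta Math.} {\bf 113} (1965), 89--152.

\bibitem[S]{S} R.~Sauer.
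Wackelige Kurvennetze bei einer infinitesimalen Fl\"achenverbiegung.
{\em Math. Ann.} {\bf 108} (1933), 673--693.

\bibitem[St]{St} G.~Strang.
Accurate partial difference methods II. Non-linear problems.
{\em Numer. Math.} {\bf 6} (1964), 37--46.

\end{thebibliography}
\end{document}
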